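\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPr}{\mathrm{Prob}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Boltzmann distribution on arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sandomirskiy and Tamuz showed that exponential tilts are the only support-preserving maps that commute with convolution of finitely supported probability measures on the integers. We prove this for every group other than $\Z/2\Z$, where it fails, and for compactly supported measures on $\R^d$. We also classify the maps that are allowed to shrink supports, over any torsion-free abelian group. Besides tilts and their zero-temperature limits there is exactly one more family, which comes from valuations on $\R$. This refutes a conjecture of Sandomirskiy and Tamuz, and shows that it holds for measurable maps.
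\end{abstract}

\maketitle

\section{Introduction}

At thermal equilibrium, a state of energy $E$ has probability proportional to $\ee^{-\beta E}$. Passing from the distribution of energy among all states to the equilibrium distribution thus amounts to multiplying a measure by an exponential and normalizing. This operation neither creates nor destroys energy levels. It also commutes with convolution, which reflects the independence of systems that do not interact. Sandomirskiy and Tamuz~\cite{ST} proved that these two properties characterize it among maps of finitely supported measures on $\Z_{\geq0}$, $\Z$ or $\Q$.

A system may have several conserved quantities, a continuum of energy levels, or zero temperature. The characterization was left open in~\cite{ST} in each of these situations. That paper asks about $\Z^d$ and general semi-groups, and makes conjectures about measures on $\R$ and about maps that may shrink the support. In this paper we answer these questions.

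\subsection*{Definitions and Results}
For a semi-group $S$, let $\cPr(S)$ be the convolution semi-group of finitely supported probability measures on $S$. An \emph{endomorphism} is a map $\Phi\colon\cPr(S)\to\cPr(S)$ with $\Phi[\mu*\nu]=\Phi[\mu]*\Phi[\nu]$. It is \emph{support-preserving} if $\supp\Phi[\mu]=\supp\mu$ for all $\mu$, and \emph{weakly support-preserving} if $\supp\Phi[\mu]\subseteq\supp\mu$ for all $\mu$. Each homomorphism $\pi\colon S\to\R$ defines a support-preserving endomorphism, the \emph{tilt}
\[
\Phi_\pi[\mu](s)=\frac{\mu(s)\ee^{-\pi(s)}}{\sum_t\mu(t)\ee^{-\pi(t)}}.
\]

\begin{maintheorem}\label{thm:groups}
Let $S$ be a group or a commutative cancellative semi-group, and suppose that $S$ is not isomorphic to $\Z/2\Z$. Then every support-preserving endomorphism of $\cPr(S)$ is a tilt.
\end{maintheorem}

The group need not be abelian, countable or torsion-free. The exception is necessary, since on $\Z/2\Z$ the map $\mu\mapsto\mu*\mu*\mu$ is a support-preserving endomorphism and the only tilt is the identity. Cancellation cannot be dropped either, as $\mu\mapsto\mu*\mu$ on $(\R,\max)$ shows.

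For $S=\Z^d$, Theorem~\ref{thm:groups} gives a positive answer to the question in~\cite{ST}. For $S=\R$, it shows that a support-preserving endomorphism is a tilt by an additive function $\pi$. Unless $\pi$ is linear, already the function $x\mapsto\Phi[(\delta_0+\delta_x)/2](x)$ is not measurable, so the measurability conjecture of~\cite{ST} holds.

We next let supports shrink. It was conjectured in~\cite{ST} that on $\Z_{\geq0}$ this only adds the two maps that send $\mu$ to the point mass at the minimum, or at the maximum, of its support. This is false. Extend the $2$-adic valuation from $\Q$ to a valuation $v$ of $\R$, and let $\Phi[\mu]=\delta_n$, where $n$ is the least point of the support at which $v(\mu(n))$ is minimal. By Gauss's lemma $\Phi$ is an endomorphism. It maps $(\delta_0+2\delta_1)/3$ to $\delta_0$ and $(2\delta_0+\delta_1)/3$ to $\delta_1$. On measures with rational weights it is explicit: clear denominators and common factors, and choose the first level with an odd number of states.

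To state the correct classification, let $G$ be a torsion-free abelian group, and consider two families of maps.
\begin{itemize}
\item A \emph{ground-state map} is given by a translation-invariant total preorder $\preceq$ on $G$ and a homomorphism $\pi\colon G\to\R$. It conditions $\mu$ on the $\preceq$-minimal points of its support and then applies $\Phi_\pi$.
\item A \emph{valuation map} is given by a totally ordered abelian group $\Gamma$, a valuation $v\colon\R^\times\to\Gamma$, and a homomorphism $\eta\colon G\to\Gamma$ with $\eta(g)\notin v(\R^\times)$ for $g\neq0$. It sends $\mu$ to the point mass at the unique $g\in\supp\mu$ that minimizes $v(\mu(g))+\eta(g)$.
\end{itemize}
Here a valuation is a homomorphism with $v(a+b)\geq\min\{v(a),v(b)\}$ whenever $a+b\neq0$.

\begin{maintheorem}\label{thm:weak}
Let $G$ be a torsion-free abelian group. The weakly support-preserving endomorphisms of $\cPr(G)$ are exactly the ground-state maps and the valuation maps. If such an endomorphism $\Phi$ is measurable, in the sense that $t\mapsto\Phi[(1-t)\delta_0+t\delta_g]$ is Lebesgue measurable for each $g$, then it is a ground-state map.
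\end{maintheorem}

The classification carries over to sub-semi-groups of $G$ (Lemma~\ref{lem:semigroup}). On $\Z_{\geq0}$ and $\Z$ the ground-state maps are the tilts, the minimum and the maximum. The conjecture of~\cite{ST} is therefore true for measurable maps.

Finally, it was conjectured in~\cite{ST} that support-preserving endomorphisms of the compactly supported probability measures on $\R$ are either tilts by linear functions or non-measurable. We show that the second case never occurs.

\begin{maintheorem}\label{thm:compact}
Let $\Phi$ be an endomorphism of the convolution semi-group of compactly supported probability measures on $\R^d$. Suppose either that $\supp\Phi[\mu]=\supp\mu$ for all $\mu$, or that $\Phi[\mu]\ll\mu$ for all $\mu$. Then there is a $\beta\in\R^d$ such that, for all $\mu$, the measure $\Phi[\mu]$ is proportional to $\ee^{-\beta\cdot x}\,\mathrm{d}\mu(x)$.
\end{maintheorem}

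\subsection*{Proof techniques}
We take from~\cite{ST} the idea of extending $\Phi$ to signed measures $q$, and of extracting information from non-negative products $q*p$ in which some atom cancels. The proof in~\cite{ST} then factors polynomials into linear and quadratic terms, which is only possible in one variable.

We use no factorization. Instead we choose $q$ so that the vanishing of one atom of $q*p$ expresses a prescribed linear relation among the weights of $p$. To make the rest of $q*p$ non-negative, we add to $q$ large atoms in places where they do not enter this relation. If $\Phi[q]$ is known, we obtain a linear relation among the weights of $\Phi[p]$. The argument is symmetric in $p$ and $q$, so we can alternate between the two, starting from measures with two atoms.

When supports may shrink, the large atoms could become the only part of $q$ that $\Phi$ retains. The main step towards Theorem~\ref{thm:weak} is a form of the ultrametric inequality (Lemma~\ref{lem:ultra}). It shows that an atom discarded by $\Phi$ is still discarded after being multiplied by any positive integer.

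\subsection*{Open questions}
We do not know whether Theorem~\ref{thm:groups} extends to all cancellative semi-groups, such as the free ones. We also do not know the analogue of Theorem~\ref{thm:weak} for groups that have torsion or are not abelian.

\subsection*{Related literature}
The closest work is~\cite{ST}, and we are not aware of earlier progress on the questions raised there. Besides the extension to signed measures, we borrow from it the identities \eqref{eq:I1}--\eqref{eq:I3} and the idea of identifying $p$ through the set of $q$ with $q*p\geq0$. Our proofs do not rely on its theorems.

Homomorphisms out of convolution semi-groups are studied in~\cite{RS,MPST}. Alesker, Artstein-Avidan and Milman~\cite{AAM} characterize the Fourier transform by its effect on convolutions, also without assuming linearity.

The alternative in Theorem~\ref{thm:weak} resembles one found by Bogomolov, Rovinsky and Tschinkel~\cite{BT,BRT}, in which certain homomorphisms between multiplicative groups of fields come from either field embeddings or valuations. Their hypotheses concern algebraic dependence rather than positivity and supports. The use of a $2$-adic valuation on $\R$ is familiar from Monsky's theorem~\cite{Monsky}. Its existence follows from Chevalley's extension theorem~\cite[\S3.1]{EP}, which uses the axiom of choice.

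\section{Preliminaries}

We view finitely supported signed measures on a group $G$ as elements of the group ring $\R[G]$, so that convolution is multiplication. The coefficient of $q$ at $g$ is $q_g$, and inequalities are coefficient-wise. Let $\cP$ be the set of non-zero $p\geq0$. For $p\in\cP$ we write $\Phi[p]$ for the image of the normalization of $p$. The symbol $\propto$ denotes equality up to a non-zero real factor.

We say that $q$ has a \emph{hole} at $g$ if $q_g=0$. If $\Phi$ is weakly support-preserving, then every hole of $p\in\cP$ is a hole of $\Phi[p]$. Moreover, $\Phi$ fixes point masses, and so commutes with translations.

\begin{lemma}\label{lem:semigroup}
Let $S$ be a commutative cancellative semi-group, with group of differences $G$. Every (weakly) support-preserving endomorphism of $\cPr(S)$ extends to one of $\cPr(G)$.
\end{lemma}
\begin{proof}
Given $\mu\in\cPr(G)$, choose $s\in S$ with $s+\supp\mu\subseteq S$, and set $\Phi[\mu]=\delta_{-s}*\Phi[\delta_s*\mu]$. Replacing $s$ by $s+s'$ with $s'\in S$ does not change the result, so it is independent of $s$. The required properties are inherited from $S$.
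\end{proof}

We use three classical facts; see~\cite{Kuczma}. A midpoint-affine function on an interval that is bounded below is affine. An additive function on $\R^d$ that is measurable on a non-empty open set is linear. A measurable proper subgroup of $\R$ is null.

\section{Support-preserving endomorphisms over groups}

In this section we prove Theorem~\ref{thm:groups}. Throughout, $G$ is a group with identity $e$ and at least three elements, and $\Phi$ is a support-preserving endomorphism of $\cPr(G)$. For $g\neq e$, define $\varphi_g\colon\R_{>0}\to\R_{>0}$ by
\[
\Phi[e+ag]\propto e+\varphi_g(a)g .
\]

\subsection{Extending the domain of $\Phi$}
To extend $\Phi$ to signed measures we need one invertible element in its image.

\begin{claim}\label{clm:invertible}
There are $g_0\neq e$ and $a_0>0$ with $\varphi_{g_0}(a_0)\neq1$.
\end{claim}
\begin{proof}
Suppose that $\varphi_g\equiv1$ for all $g$. If some $x\in G$ has infinite order, apply $\Phi$ to
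\[
(x^3+x+2)(x+2)=(x^3+x^2+4)(x+1).
\]
Cancelling $x+1$ gives $\Phi[x^3+x+2]=\Phi[x^3+x^2+4]$, although the supports differ.

Otherwise $G$ has a finite abelian subgroup $H$ of order at least three. Indeed, either some element has order at least three, or $G$ is abelian and contains $(\Z/2\Z)^2$. Let $\mu$ be uniform on $H\setminus\{e\}$, so that $\mu^2$ has support $H$. For any $n$, and for $a>0$ small enough, $\nu=\mu^2\prod_{h\in H\setminus\{e\}}(e+ah)^{-n}$ is in $\cP$. Hence
\[
\Phi[\mu]^2=\Phi[\nu]\prod_{h\in H\setminus\{e\}}\Big(\frac{e+h}{2}\Big)^n .
\]
Letting $n\to\infty$, we see that all non-trivial Fourier coefficients of $\Phi[\mu]$ vanish. So $\Phi[\mu]$ is uniform on $H$, although $\mu$ has a hole at $e$.
\end{proof}

Fix such $g_0$ and $a_0$, and let $r=e+a_0g_0$ and $M=\max\{a_0,1/a_0\}$. The two atoms of $\Phi[r]$ have different weights, so $\Phi[r]$ is invertible in $\ell^1(G)$. If $q\in\R[G]$ and $rq\in\cP$, let $Q=\Phi[r]^{-1}\Phi[rq]$. Applying $\Phi$ to $r(qp)=(rq)p$ gives
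\begin{equation}\label{eq:Q}
\Phi[qp]=Q\,\Phi[p]\qquad\text{whenever }p,\ qp\in\cP.
\end{equation}

\subsection{Concentrated measures}
Call $p\in\cP$ \emph{concentrated} if one of its coefficients exceeds $M$ times the sum of the others. Such a $p$ is invertible in $\ell^1(G)$.

\begin{proposition}\label{prop:concentrated}
There is a tilt that agrees with $\Phi$ on all concentrated $p$.
\end{proposition}
\begin{proof}
Let $D\subseteq G\setminus\{e\}$ be a finite symmetric set that contains $g_0$ and has at least two elements. For $W\in(M,\infty)^D$, let
\[
q=\sum_{j\in D}W_j\,j-e .
\]
Then $rq\in\cP$, so $Q$ is defined. For $j\in D$, the product $q(e+W_jj)$ is non-negative, has a hole at $j$, and is positive at $e$. By \eqref{eq:Q}, the hole gives $Q_j=-Q_e\varphi_j(W_j)$. If $Q_e$ were zero, $Q$ would then vanish on $D\cup\{e\}$, contradicting the positivity at $e$. So $Q_e\neq0$.

Now let $p=e+\sum_{j\in D}t_jj^{-1}$ with $t_j\in[0,1]$, and write $\Phi[p]\propto e+\sum_jT_jj^{-1}$. The product $qp$ is non-negative away from $e$, and $(qp)_e=\sum_jW_jt_j-1$. Hence, by \eqref{eq:Q}, whenever $\sum_jW_jt_j\geq1$ we have
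\begin{equation}\label{eq:hyperplane}
\sum_jW_jt_j=1\iff\sum_j\varphi_j(W_j)T_j=1 .
\end{equation}

We claim that each $\varphi_i$, $i\in D$, is affine on $(M,\infty)$. Taking $t_i=1/u$ and all other $t_j=0$ shows that $\varphi_i(u')\neq\varphi_i(u)$ for $u'>u>M$. Next choose $j\in D\setminus\{i\}$, along with $u,w>M$ and $\delta,\varepsilon>0$. The points $(u,w+2\varepsilon)$, $(u+\delta,w+\varepsilon)$ and $(u+2\delta,w)$ lie on a line $W_it_i+W_jt_j=1$ with $t_i,t_j\in(0,1)$. By \eqref{eq:hyperplane} their images under $(\varphi_i,\varphi_j)$ are collinear, and so
\[
\frac{\varphi_i(u+2\delta)-\varphi_i(u+\delta)}{\varphi_i(u+\delta)-\varphi_i(u)}
=\frac{\varphi_j(w+\varepsilon)-\varphi_j(w)}{\varphi_j(w+2\varepsilon)-\varphi_j(w+\varepsilon)} .
\]
Thus the left-hand side is a constant $\kappa$, independent of $u$ and $\delta$. Comparing the steps $\delta$ and $2\delta$ gives $\kappa^2+\kappa^3=\kappa(1+\kappa)$. Injectivity excludes $\kappa=0$ and $\kappa=-1$, so $\kappa=1$. Being midpoint-affine, positive and injective, $\varphi_i$ has the form $\varphi_i(u)=\alpha_iu+\beta_i$ on $(M,\infty)$, with $\alpha_i>0$. This applies to every $i\neq e$, since $D$ can be enlarged.

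If $0<\sum_jt_j<1/M$, the hyperplane $\sum_jW_jt_j=1$ meets $(M,\infty)^D$. By \eqref{eq:hyperplane} there is then a $\rho$ such that $\alpha_jT_j=\rho t_j$ for all $j$ and $1-\sum_j\beta_jT_j=\rho$. In other words, for every $p$ concentrated at $e$ we have $\Phi[p]\propto Lp$, where $L\colon\R[G]\to\R[G]$ is the linear map with
\[
Le=e,\qquad Lg=\lambda_gg+b_ge\quad(g\neq e),
\]
and $\lambda_{j^{-1}}=1/\alpha_j$, $b_{j^{-1}}=\beta_j/\alpha_j$.

Let $g,h\neq e$, and put $Z=L(gh)-(Lg)(Lh)$. Applying $\Phi$ to $(e+sg)(e+th)$ shows that $Z$ is a real multiple of $(e+sLg)(e+tLh)$ for all small $s,t>0$. If $Z\neq0$, then $e$ and $Lg$ both lie in $\R Z$, which is impossible. So $L(gh)=(Lg)(Lh)$. Given $h\neq e$, choose $g\notin\{e,h\}$. Comparing coefficients at $g$ gives $\lambda_gb_h=0$, so $b_h=0$. Hence $\lambda$, with $\lambda_e=1$, is a homomorphism $G\to\R_{>0}$, and $L$ induces a tilt. Since $\Phi$ and this tilt commute with translations, they agree on all concentrated $p$.
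\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups}}
By Lemma~\ref{lem:semigroup} we may assume that $S=G$ is a group; note that a sub-semi-group of a finite group is a group. The trivial group needs no argument, so let $|G|\geq3$. After composing $\Phi$ with a tilt, we may assume that $\Phi[p]\propto p$ for all concentrated $p$. Fix any $p\in\cP$, and let $A=\supp p$ and $P=\Phi[p]$. We show that $P\propto p$.

Suppose first that $A\neq G$. For $f\in\R^A$ let $q^f=\sum_{s\in A}f_ss^{-1}$. Then $(q^fp)_z=\langle f,p^z\rangle$, where $p^z\in\R^A$ is given by $p^z_s=p_{sz}$. Let $f^0=\kappa\mathbf{1}-p$, with $\kappa$ chosen so that $\langle f^0,p\rangle=0$. If $Az=A$, then $p^z$ is a permutation of $p$, and $\langle f^0,p^z\rangle=\frac12\|p-p^z\|^2$. Hence for every $f\in p^\perp$ close enough to $f^0$,
\[
(q^fp)_e=0,\qquad\text{and}\qquad(q^fp)_z\geq0\ \text{ whenever }Az=A .
\]
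Fix such an $f$. If $Az\neq A$, choose $s\in A\setminus Az$. Then $zs^{-1}\notin A^{-1}$, and $zs^{-1}p$ is positive at $z$. So there is a $V\geq0$, supported outside $A^{-1}$, such that $q=q^f+V$ satisfies $qp\in\cP$ and $(qp)_e=0$. These properties persist when $V$ is increased outside $A^{-1}$.

Choose $w\notin A^{-1}$, and let $r'=e+\varepsilon\sum_{s\in A}s^{-1}w^{-1}$, with $\varepsilon>0$ so small that $r'$ is concentrated. We have
\[
r'q\geq r'q^f+V+\varepsilon V_w\sum_{s\in A}s^{-1}.
\]
Increase $V$ so that $r'q$ is non-negative outside $A^{-1}$, and then let $V_w\to\infty$. Since $r'q/V_w\to r'w$, eventually $r'q$ is in $\cP$ and is concentrated. Applying $\Phi$ to $r'(qp)=(r'q)p$ and cancelling $r'$ gives $\Phi[qp]\propto qP$. The hole at $e$ yields $\langle f,P\rangle=0$. This holds for all $f$ in a non-empty open subset of $p^\perp$, so $P\propto p$.

It remains to consider $A=G$, so that $G$ is finite. If $p$ is uniform, then $P$ is translation-invariant and hence uniform. Otherwise choose $h$ with $hp\neq p$, and let $r_a=(e+ah)/(1+a)$ for $0\leq a\leq a_1=1/(2M)$. These elements are concentrated. On each eigenspace of $h$ with eigenvalue other than $1$, the element $r_{a_1}$ acts by a scalar of modulus less than $1$. So the sequence $r_{a_1}^{-n}p$ is unbounded. Its total mass is constant, so for some $n$ it has a negative coefficient. By continuity there is an $a\in(0,a_1)$ such that $p'=r_a^{-n}p$ is in $\cP$ and has a hole. By the previous case, $P=\Phi[r_a]^n\Phi[p']\propto r_a^np'=p$. \qed

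\section{Weakly support-preserving endomorphisms}

In this section $G$ is a torsion-free abelian group, written additively, and $\Phi$ is a weakly support-preserving endomorphism. We write elements of $\R[G]$ as polynomials $\sum_gp_gx^g$. A \emph{term} is an element $ax^g$ with $a>0$, and $g$ is its \emph{position}.

Since $\R[G]$ is a domain, $\Phi$ extends multiplicatively, up to scalars, to the group of quotients of elements of $\cP$. By an \emph{order} we mean a translation-invariant total order on $G$. As $G$ embeds in a vector space over $\Q$, any linearly independent elements are all positive in some order.

Let $p\in\cP$ with $p_0=1$. A finite set $B\subseteq G$ \emph{covers} $p$ if
\[
B\cap(-\supp p)=\emptyset\qquad\text{and}\qquad\supp p\setminus\{0\}\subseteq B+\supp p .
\]
In this case, every $V$ with support $B$ and large enough positive coefficients satisfies
\begin{equation}\label{eq:cover}
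(Vp)_0=0\qquad\text{and}\qquad Vp\geq p-1 .
\end{equation}

\begin{lemma}\label{lem:cover}
Let $\preceq$ be a translation-invariant total preorder. Suppose that $p_0=1$ and $s\succeq0$ for all $s\in\supp p$. Then $p$ is covered by a set of elements $w\succeq0$ that contains every $s\in\supp p$ with $s\succ0$.
\end{lemma}
\begin{proof}
For $s\in\supp p$ with $s\succ0$, take $w=s$. Let $A$ be the set of the remaining points of $\supp p$, which are equivalent to $0$. For $s\in A\setminus\{0\}$ there is an $s'\in A$ with $s'-s\notin A$, because $A$ is finite and $G$ is torsion-free. Take $w=s-s'$.
\end{proof}

\subsection{Polynomials in one variable}

\begin{lemma}\label{lem:line}
Let $y=x^u$ with $u\neq0$, and let $\gamma\geq0$. If $\Phi[1+ay]\propto1+\gamma ay$ for all $a>0$, then $\Phi[p]\propto p(\gamma y)$ for every $p\in\R[y]\cap\cP$ with $p(0)=1$.
\end{lemma}
\begin{proof}
In this proof subscripts refer to powers of $y$. Call $f\in\R[y]$ with $f(0)=1$ \emph{good} if it is a quotient of elements of $\cP$ and $\Phi[f]\propto f(\gamma y)$. Products of good polynomials are good.

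We first note that $f$ is good if for each $k\geq1$ there is a good $r$ with $fr\in\cP$ and $(fr)_k=0$. Indeed, $F=\Phi[f]\propto\Phi[fr]/r(\gamma y)$ is then a power series in $y$. The series $E=F-F_0f(\gamma y)$ satisfies $E_0=0$ and $(E\cdot r(\gamma y))_k=0$. By induction on $k$ we get $E=0$.

Next, $f=1-ay+by^2$ is good if $a>0$ and $b\geq a^2$. For $k=1$ take $r=1+ay$. For $k=n+1\geq2$ take $r=(1+\lambda y)^n$ with $\lambda=nb/a$. Writing $\theta=a^2/b\leq1$, we have
\[
\lambda^{-i}(fr)_i=\binom ni-\frac\theta n\binom n{i-1}+\frac\theta{n^2}\binom n{i-2}.
\]
This is non-negative for all $i$, and zero for $i=n+1$.

Finally, consider $p$. Multiplying by a power of $1+y$, we may assume that $p_0,\dots,p_m>0$, where $m=\deg p\geq1$. Fix $b>p_1^2$ so large that $p_i-p_1p_{i-1}+bp_{i-2}>0$ for $2\leq i\leq m+2$. Given $k\geq1$, let
\[
p'=p\cdot(1+\lambda y)^{k-1},\qquad a=(p'_k+bp'_{k-2})/p'_{k-1}.
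\]
As $\lambda\to\infty$, we have $p'_i\sim\binom{k-1}{i}\lambda^i$ for $i\leq k-1$ and $p'_{k-1+i}\sim p_i\lambda^{k-1}$ for $0\leq i\leq m$. In particular $a\to p_1$. So for large $\lambda$ the polynomial $1-ay+by^2$ is good, and its product with $p'$ is non-negative and has a hole at $k$. Hence $p$ is good.
\end{proof}

\subsection{Selectors}
A \emph{selector} is a weakly support-preserving endomorphism whose values are point masses. We write it as $p\mapsto x^{c(p)}$, so that $c(pp')=c(p)+c(p')$ and $c(p)\in\supp p$. The map $c$ extends to quotients. Our next goal is the following.

\begin{proposition}\label{prop:selectors}
Every selector is a valuation map.
\end{proposition}

Fix a selector $c$. A term $\alpha$ at a non-zero position is \emph{small} if $c(1+\alpha)=0$. Exactly one of $\alpha$ and $\alpha^{-1}$ is small. We say that $\alpha$ \emph{dominates} $\beta$ if $\beta/\alpha$ is small.

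We need this notion in a slightly more general form. Let $H$ be a subgroup of $G$, and let $g$ have order at least $7$, possibly infinite, in $G/H$. Say that $x^{ig}f/f'$ has \emph{degree} $i$ if $f,f'\in\cP$ are supported on $H$. Let $X$ be the set of elements of degree one, and write $a\leq b$ if $b-a\in X\cup\{0\}$.

Let $d$ be $c$ modulo $H$, and abbreviate $ig+H$ to $i$. Clearing denominators shows that the value of $d$ on a sum of elements of various degrees is one of these degrees. Call $a\in X$ \emph{small} if $d(1+a)=0$. For terms this agrees with the previous definition.

\begin{lemma}\label{lem:ultra}
Let $a,b\in X$.
\begin{enumerate}
\item[(i)] If $a$ and $b$ are small, then so is $a+b$.
\item[(ii)] If $a\leq b$ are small, then $d(1-a+ab)=0$.
\item[(iii)] If $a$ and $a+b$ are small, then so is $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Beside each of the following identities we list the degrees that may occur on its right-hand side. For $a\leq b$,
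\begin{align}
(1-a+ab)(1+a)&=1+a(b-a)+a^2b,&&\{0,2,3\}\label{eq:I1}\\
(1-a+ab)(1+b)&=1+(b-a)+ab^2,&&\{0,1,3\}\label{eq:I2}\\
(1-a+ab)(1+2b)^2&=1+(4b-a)+b(4b-3a)+4ab^3.&&\{0,1,2,4\}\label{eq:I3}
\end{align}
For any $a,b\in X$, with $s=a+b$, $t\geq s$ and $m=a^2+ab+b^2$,
\begin{align}
(1-s+st)(1+a)(1+b)&=1+\big(ab+s(t-s)\big)\notag\\
&\qquad+s(st-ab)+stab,&&\{0,2,3,4\}\label{eq:I4}\\
(1-s+m)(1+a)(1+b)&=1+s(a^2+b^2)+mab,&&\{0,3,4\}\label{eq:I5}\\
(1-s+m)\Big(1+\frac ma\Big)\Big(1+\frac mb\Big)&=1+\frac{s(a^2+b^2)}{ab}+\frac{m^3}{ab}.&&\{0,1,4\}\label{eq:I6}
\end{align}

(i) Suppose that $a,b$ are small and $d(1+s)=1$. For $t\geq s$ let $k=d(1-s+st)$. By \eqref{eq:I1} applied to $s\leq t$ we have $k+1\in\{0,2,3\}$, and by \eqref{eq:I4} we have $k\in\{0,2,3,4\}$. So $k=2$, and \eqref{eq:I2} gives $d(1+t)=1$. This applies to $t=m/a=s+b^2/a$, and likewise to $t=m/b$. Hence \eqref{eq:I6} gives $d(1-s+m)\in\{-2,-1,2\}$, while \eqref{eq:I5} gives $d(1-s+m)\in\{0,3,4\}$. These sets are disjoint because $g$ has order at least $7$.

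(ii) By (i), $2b$ is small. The only degree common to \eqref{eq:I1}--\eqref{eq:I3} is $0$.

(iii) By (ii), $d(1-s+s^2)=0$. So \eqref{eq:I4} with $t=s$ gives $d(1+b)\neq1$.
\end{proof}

\begin{corollary}\label{cor:small}
\begin{enumerate}
\item[(i)] The small terms at a given position are closed under sums and positive differences. If $\alpha$ is a small term, then so is $\alpha^3$.
\item[(ii)] Let $\alpha,\beta$ be terms at distinct positions $i,j$, where $i$ has order at least $7$ in $G/\langle i-j\rangle$, and let $\alpha$ be small. Then $c(1+\alpha+\beta)=0$ if and only if $\beta$ is small.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i) take $H=\{0\}$, and use $1+\alpha^3=(1-\alpha+\alpha^2)(1+\alpha)$. For (ii) take $H=\langle i-j\rangle$ and $g=i$.
\end{proof}

Note that (ii) applies whenever $i$ and $j$ are linearly independent.

\subsection{Light, heavy and mixed positions}
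Call a position $u\neq0$ \emph{light} if all terms at $u$ are small, \emph{heavy} if none is, and \emph{mixed} otherwise. We refer to this as the \emph{type} of $u$. Negation exchanges light and heavy positions and preserves mixed ones. Let $\Pi$ be the set of light or mixed positions. By Corollary~\ref{cor:small}(i), each position in $\Pi$ carries small terms with arbitrarily large coefficients.

\begin{claim}\label{clm:mixed}
Suppose that some position is mixed. If $p_0=1$, $c(p)=0$, and $p$ is covered by a set $B\subseteq\Pi$, then all non-constant terms of $p$ are small.
\end{claim}
\begin{proof}
Suppose that a non-constant term $\alpha$ of $p$ is not small. Let $V$ be a sum of small terms, supported on $B$, that satisfies \eqref{eq:cover}. Then $U=V+\alpha^{-1}$ is a sum of small terms at distinct positions. Let $D=\supp U$.

Let $u$ be mixed, and let $h=3^nu$ with $n$ large. By Corollary~\ref{cor:small}(i) there are small terms $\omega_\pm$ at $\pm h$ with $\omega_+\omega_-\geq1$. Put
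\[
q=U+\omega_++\omega_--1 .
\]
Then $qp\in\cP$ has a hole at $0$, so $c(q)\neq0$. Moreover,
\[
q(1+\omega_\pm)=U(1+\omega_\pm)+\omega_\mp+(\omega_+\omega_--1)+\omega_\pm^2\in\cP .
\]
Both of these supports contain $c(q)$, and for large $n$ their intersection lies in $D\cup\{0\}$. So $j=c(q)$ is in $D$.

Let $\beta$ be the term of $U$ at $j$, and let $r=1+\omega_++\beta$. The only negative coefficient of $q\beta$ is at $j$, where it cancels that of $q(1+\omega_+)$. So $qr\in\cP$ has a hole at $j$, and $c(r)\neq0$.

On the other hand, if $j$ has order $m\leq6$ modulo $h-j$, then $h=(1+m/l)j$ for an integer $l\neq0$. For large $n$ this fails for every $j\in D$. So Corollary~\ref{cor:small}(ii) gives $c(r)=0$, a contradiction.
\end{proof}

\begin{claim}\label{clm:types}
For $u\neq0$ and $n\geq1$, the positions $u$ and $nu$ have the same type. The set $\Pi\cup\{0\}$ is closed under addition.
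\end{claim}
\begin{proof}
If $u$ is light, then so is $nu$, by Lemma~\ref{lem:line} with $\gamma=0$. The heavy case follows by negation. Suppose that $u$ is mixed and $nu$ is not. Replacing $u$ by $-u$ if needed, we may assume that $nu$ is heavy. Let $\omega$ be a small term at $u$. Then $(1+\omega)^n$ is covered by $\{u\}$, so $\omega^n$ is small by Claim~\ref{clm:mixed}, a contradiction.

Now let $i,j\in\Pi$. If they are linearly dependent, they are integer multiples of a common element, and the first part shows that $i+j\in\Pi\cup\{0\}$. Otherwise let $\alpha,\beta$ be small terms at $i,j$. If $\alpha\beta$ were not small, each of $1,\alpha,\alpha\beta$ would dominate the next, cyclically. Dividing $1+\alpha+\alpha\beta$ by its selected term would then contradict Corollary~\ref{cor:small}(ii). So $i+j\in\Pi$.
\end{proof}

Thus $\Pi\cup\{0\}$ is the non-negative cone of a translation-invariant total preorder. Its strictly positive elements are the light positions. In particular, adding a mixed position to a light or heavy one does not change its type.

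\begin{claim}\label{clm:dominant}
For every $p\in\cP$, the term of $p$ at $c(p)$ dominates all the other terms.
\end{claim}
\begin{proof}
We first show that $c(p)$ is a minimal point of $\supp p$ for this preorder. Normalize $p$ so that $0$ is a minimal point and $p_0=1$, and suppose that $k=c(p)$ is light. Let $\alpha$ be the term of $p$ at $k$. By Lemma~\ref{lem:cover} there is a sum $V\geq\alpha$ of small terms that satisfies \eqref{eq:cover}. Let $q=1-\alpha+\alpha V$. Then
\[
qp=(p-\alpha)+\alpha(Vp-p+1)
\]
is non-negative and has a hole at $k$, so $c(q)\neq0$.

Next, $q(1+\alpha)=1+\alpha U$, where $U=V-\alpha+\alpha V\geq0$. Each term of $U$ either has a light position or is a term of $V$, and so is small. Since $c(1+\alpha)=0$ and $c(q)\neq0$, we have $c(q)=k+j$ for the position $j$ of some term $\beta$ of $U$. The product
\[
q(1+\alpha+\beta)=1+\beta+\alpha(U-\beta)+\alpha\beta V
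\]
is non-negative and has a hole at $k+j$. Hence $c(1+\alpha+\beta)\neq0$. If $j$ and $k$ are independent, this contradicts Corollary~\ref{cor:small}(ii). Otherwise, by Claim~\ref{clm:types}, they are positive multiples of one light position, and it contradicts Lemma~\ref{lem:line}.

We may therefore normalize $p$ so that $c(p)=0$, $p_0=1$ and $\supp p\subseteq\Pi\cup\{0\}$. If no position is mixed, all non-constant terms of $p$ are small. If some position is mixed, the same follows from Lemma~\ref{lem:cover} and Claim~\ref{clm:mixed}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:selectors}]
Let $T$ be the multiplicative group of terms, $N$ the set of small terms, and $O=\{a>0:aN\subseteq N\}$. We claim that $T_+=N\cup O$ is closed under multiplication. It suffices to consider $\alpha,\beta\in N$. If $\alpha\beta$ is not constant, then $\alpha\beta\in N$, by Claim~\ref{clm:dominant} applied to $1+\alpha+\alpha\beta$. If $\alpha\beta$ is constant and $\omega\in N$, then one of $\alpha\omega$ and $\beta\omega$ is not constant. Applying the previous case twice gives $\alpha\beta\omega\in N$, so $\alpha\beta\in O$.

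Also $T_+\cup T_+^{-1}=T$. Indeed, if $a>0$ is not in $O$, then $(a\omega)^{-1}\in N$ for some $\omega\in N$, and so $a^{-1}=\omega(a\omega)^{-1}\in O$. Finally, $T_+\cap T_+^{-1}=O\cap O^{-1}$.

Hence $\Gamma=T/(O\cap O^{-1})$ is totally ordered, with the image of $T_+$ as its non-negative cone. Let $v(a)$ be the class of $|a|$ and $\eta(g)$ the class of $x^g$. Then $\eta(g)\notin v(\R^\times)$ for $g\neq0$. By Corollary~\ref{cor:small}(i), $O$ is closed under sums and positive differences, and it contains $1$. So $v$ is a valuation. Small terms have positive class, so by Claim~\ref{clm:dominant} the point $c(p)$ minimizes $v(p_g)+\eta(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
A ground-state map is an endomorphism because the minimal part of a product is the product of the minimal parts. For a valuation map, assign to $ax^g$ the value $v(a)+\eta(g)$. In the expansion of $pp'$, the product of the two selected terms has strictly smaller value than every other product of terms. By the ultrametric inequality its position is the one selected from $pp'$. So valuation maps are endomorphisms too.

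Conversely, let $\Phi$ be weakly support-preserving. For each order $<$, the least point $c_<(p)$ of $\supp\Phi[p]$ defines a selector. We write $c_>$ for the selector of the reverse order. Call $u\neq0$ \emph{split} if $\Phi[1+\alpha]$ has two terms for some term $\alpha$ at $u$.

If no position is split, then $c_<$ and $c_>$ have the same small terms, and so are equal by Claim~\ref{clm:dominant}. Then $\Phi$ is a selector, and Proposition~\ref{prop:selectors} applies. Until further notice we assume that some position is split, and we show that $\Phi$ is a ground-state map.

\begin{claim}\label{clm:preorder}
The split positions, together with $0$, form a subgroup $G_0$. It is the class of $0$ in a translation-invariant total preorder $\preceq$, and each $\Phi[p]$ is supported on the $\preceq$-minimal points of $\supp p$. A split position $u$ is light for $c_<$ if $u>0$, and heavy if $u<0$.
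\end{claim}
\begin{proof}
Let $\alpha,\beta$ be terms at $u$, and suppose that $\Phi[1+\alpha]$ has two terms while $\Phi[1+\beta]$ has one. Inverting both terms if needed, assume that $\Phi[1+\beta]=1$. Take an order with $u>0$. Corollary~\ref{cor:small}(i) for $c_>$ lets us replace $\beta$ by an integer multiple, so assume that $\beta\geq\alpha$. Let $q=1-\alpha+\alpha\beta$. Then $\Phi[q]\propto\Phi[q(1+\beta)]\in\cP$, and this has a non-zero constant term by Lemma~\ref{lem:ultra}(ii) for $c_<$. So $\Phi[q]\Phi[1+\alpha]$ has no hole at $u$, contradicting \eqref{eq:I1}.

Thus at a split position every $\Phi[1+\beta]$ has two terms, which proves the last assertion. The type of a position that is not split does not depend on the order. By Claim~\ref{clm:types}, it follows that $nu$ is split if and only if $u$ is.

Suppose that $w$ is mixed for one order, and hence for all. Let $u$ be split. Then $u$ and $w$ are independent, by Claim~\ref{clm:types}. For every order, $u+w$ has the same type as $u$. So $u+w$ is split, and has the same sign as $u$ in every order. This is impossible, since $u$ and $u+w$ are independent. Hence there are no mixed positions.

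Let $C$ consist of $0$ and the positions that are light for some $c_<$. Two non-zero elements of $C$ are light for a common order unless they are both split and linearly dependent, in which case their sum is split or zero. So $C$ is closed under addition. It is therefore the cone of a total preorder $\preceq$, and $C\cap-C=G_0$.

By Claim~\ref{clm:dominant}, every $c_<(p)$ is a $\preceq$-minimal point of $\supp p$. Choose an order in which $g\prec g'$ implies $g'<g$. Then $c_<(p)$ is also a $\preceq$-maximal point of $\supp\Phi[p]$, which completes the proof.
\end{proof}

\begin{claim}\label{clm:three}
There is a tilt that agrees with $\Phi$ on every $p\in\cP$ that is supported on $G_0$ and has at most three terms.
\end{claim}
\begin{proof}
For a term $\alpha$ at a split position, write $\Phi[1+\alpha]\propto1+\varphi(\alpha)$, where $\varphi(\alpha)$ is a term at the same position. Let $\alpha,\beta$ be terms at split positions $i,j$ that are equal or independent, and let $s=\alpha+\beta$. Grade the group $\langle i,j\rangle$ by giving $i$ and $j$ degree one. By \eqref{eq:I4},
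\[
(1+s^3)(1+\alpha)(1+\beta)=(1+s)f,
\]
where $f\in\cP$ has constant term $1$ and no terms of degree one. The images of all five factors have non-zero constant terms, by Claim~\ref{clm:dominant} for an order with $i,j>0$. Applying $\Phi$ and comparing the parts of degree one gives
\begin{equation}\label{eq:additive}
\Phi[1+\alpha+\beta]\propto1+\varphi(\alpha)+\varphi(\beta).
\end{equation}

For $i=j$ this says that $\varphi$ is additive on the terms at $i$. Being positive, it satisfies $\varphi(\alpha)=\chi(i)\alpha$ for some $\chi(i)>0$. Translation gives $\chi(-i)=1/\chi(i)$, and Lemma~\ref{lem:line} gives $\chi(ni)=\chi(i)^n$. For independent $i,j$, apply \eqref{eq:additive} to $1+x^i+x^j$ and to its translate $1+x^{-i}+x^{j-i}$. This gives $\chi(j-i)=\chi(j)/\chi(i)$. So $\chi$, with $\chi(0)=1$, is a homomorphism $G_0\to\R_{>0}$. It extends to $G$ because $\R_{>0}$ is divisible. The corresponding tilt agrees with $\Phi$ on non-collinear triples by \eqref{eq:additive}, and on collinear supports by Lemma~\ref{lem:line}.
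\end{proof}

Composing $\Phi$ with a tilt, we may assume that the tilt in Claim~\ref{clm:three} is the identity. For $f\in\R[G]$, let $f^\circ$ be its restriction to $G_0$. Let $p\in\cP$ be normalized so that $0$ is a $\preceq$-minimal point of its support and $p_0=1$. Then $P=\Phi[p]$ is supported on $A=\supp p^\circ$. We need to show that $P\propto p^\circ$, and may assume that $A\neq\{0\}$.

Let $W\in\cP$ have support $-A\setminus\{0\}$ and satisfy $(Wp)_0=1$. Let $V$ be supported on a cover from Lemma~\ref{lem:cover} and satisfy \eqref{eq:cover}. Choose $h\in G_0$ with $\pm h\notin A$, and put
\[
q=W+V+x^h+x^{-h}-1,\qquad r=1+x^h .
\]
Then $qr$ and $qp$ are in $\cP$, and $qp$ has a hole at $0$. By Claim~\ref{clm:preorder}, $R=\Phi[qr]$ is supported on $G_0$. Define the formal series $Q=R\sum_{n\geq0}(-x^h)^n$, so that $Qr=R$.

For $z\in G_0$ let $r'=r+(qr)_zx^z$. The only negative coefficient of $q$ is $q_0=-1$, so $qr'\in\cP$ has a hole at $z$. Since $\Phi$ fixes $r$ and $r'$ up to scalars, $\Phi[qr']\propto Qr'$. Therefore
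\[
0=(Qr')_z=R_z+Q_0\,(qr)_z\qquad\text{for all }z\in G_0 ,
\]
that is, $R\propto q^\circ r$. Applying $\Phi$ to $(qp)r=(qr)p$ now gives $\Phi[qp]\propto q^\circ P$. The hole at $0$ yields $(WP)_0=P_0$. This holds for every $W$ as above, so $P\propto p^\circ$, and $\Phi$ is a ground-state map.

It remains to prove the statement about measurable maps, for which we may assume that $\Phi$ is a selector. Suppose that $u$ is mixed, and let $S_\pm=\{a>0:ax^{\pm u}\text{ is small}\}$. By Corollary~\ref{cor:small}(i), each of $S_\pm$ is the positive part of a proper subgroup of $\R$. If $\Phi$ is measurable, both are therefore null. But every $a>0$ satisfies $a\in S_+$ or $1/a\in S_-$, a contradiction. So no position is mixed, and $\Pi$ is the positive cone of an order. By Claim~\ref{clm:dominant}, $\Phi$ selects the least point of the support in this order, and so is a ground-state map. \qed

\section{Compactly supported measures}

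In this section we prove Theorem~\ref{thm:compact}. Non-zero compactly supported signed measures can be cancelled from convolutions, since their Fourier transforms are entire. Under either hypothesis of the theorem, $\supp\Phi[\mu]\subseteq\supp\mu$.

\begin{claim}\label{clm:restriction}
The restriction of $\Phi$ to $\cPr(\R^d)$ is a tilt $\Phi_\pi$.
\end{claim}
\begin{proof}
Under the first hypothesis this is Theorem~\ref{thm:groups}. Under the second, suppose that the restriction is not a tilt. By Theorem~\ref{thm:weak} there is a $u\neq0$ such that, for each $n$, the uniform measure $\nu_n$ on $\{ku/n:0\leq k<n\}$ is mapped to a point mass. (For a ground-state map, take any $u$ that is not equivalent to $0$.) The uniform measure $\mu$ on the segment $[0,u]$ is the convolution of $\nu_n$ with the uniform measure on $[0,u/n]$. So the support of $\Phi[\mu]$ has diameter at most $|u|/n$ for every $n$. Then $\Phi[\mu]$ is a point mass, contradicting $\Phi[\mu]\ll\mu$.
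\end{proof}

Let $f$ be a continuous, compactly supported probability density. Let $U=\{f>0\}$, $K=\overline U$ and $F=\Phi[f]$. Write $F_\varepsilon(x)$ for the $F$-measure of the ball of radius $\varepsilon$ around $x$.

\begin{claim}\label{clm:balls}
Let $x\in K$ and $y\in U$ be distinct, and let $a>f(x)/f(y)$. Then $F_\varepsilon(x)\leq a\,\ee^{-\pi(x-y)}F_\varepsilon(y)$ for all small enough $\varepsilon$.
\end{claim}
\begin{proof}
The set $Z=\{z\in K:f(z)\geq af(z-x+y)\}$ is compact and does not contain $x$. For $z\in Z$, choose $s\in U$ that nearly maximizes $s\cdot(x-z)$, so that $s+x-z\notin K$. Then $w=z-s$ satisfies $f(z-w)>0$ and $x-w\notin K$. By compactness there is a finitely supported $V\geq0$ with $V*f\geq f$ on $Z$ and $x-w\notin K$ for all $w\in\supp V$. Choose $h$ with $x\pm h\notin K$, and let
\[
q=a\delta_{x-y}-\delta_0+V+\delta_h+\delta_{-h},\qquad r=\delta_0+\delta_h .
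\]
Then $q*f\geq0$ and $r*q\geq0$. Apply $\Phi$ to $r*(q*f)=(r*q)*f$, use Claim~\ref{clm:restriction}, and cancel $\Phi[r]$. This shows that $\Phi[q*f]$ is a positive multiple of $(\ee^{-\pi}q)*F$, which is therefore non-negative. Evaluate this measure on a small ball around $x$. As $F$ is supported on $K$, only the first two summands of $q$ contribute, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $F'(x)$ be the limit as $\varepsilon\to0$ of $F_\varepsilon(x)$ divided by the volume of the ball. It exists and is finite for Lebesgue-almost every $x$, and so at some $y\in U$. Apply Claim~\ref{clm:balls} in both directions when $x\in U$, and with $a\to0$ when $x\in K\setminus U$. This shows that $F'(x)$ exists at every $x\in\R^d$, and that
\[
F'(x)=\frac{F'(y)}{f(y)}\,\ee^{-\pi(x-y)}f(x).
\]
The derivative $F'$ is the density of the absolutely continuous part of $F$, and it is infinite almost everywhere with respect to the singular part~\cite[Theorems~7.14 and~7.15]{Rudin}. So $F$ has a density proportional to $\ee^{-\pi}f$. In particular $\pi$ is measurable on $U$, and hence $\pi(x)=\beta\cdot x$ for some $\beta\in\R^d$.

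Thus $\Phi$ agrees with the tilt $\Phi_\pi$ on all continuous, compactly supported densities. For any compactly supported $\mu$, the convolution $\mu*f$ is such a density, so
\[
\Phi[\mu]*\Phi_\pi[f]=\Phi[\mu*f]=\Phi_\pi[\mu]*\Phi_\pi[f].
\]
Cancelling $\Phi_\pi[f]$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} S.~Alesker, S.~Artstein-Avidan and V.~Milman, \emph{A characterization of the Fourier transform and related topics}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 625--628.

\bibitem{BRT} F.~Bogomolov, M.~Rovinsky and Y.~Tschinkel, \emph{Homomorphisms of multiplicative groups of fields preserving algebraic dependence}, arXiv:1709.00639.

\bibitem{BT} F.~Bogomolov and Y.~Tschinkel, \emph{Galois theory and projective geometry}, arXiv:1112.4634.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{Kuczma} M.~Kuczma, \emph{An Introduction to the Theory of Functional Equations and Inequalities}, 2nd ed., Birkh\"auser, 2009.

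\bibitem{Monsky} P.~Monsky, \emph{On dividing a square into triangles}, Amer. Math. Monthly \textbf{77} (1970), 161--164.

\bibitem{MPST} X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz, \emph{Monotone additive statistics}, Econometrica \textbf{92} (2024); arXiv:2102.00618.

\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{RS} I.~Z.~Ruzsa and G.~J.~Sz\'ekely, \emph{Algebraic Probability Theory}, Wiley, 1988.

\bibitem{ST} F.~Sandomirskiy and O.~Tamuz, \emph{On the origin of the Boltzmann distribution}, Math. Ann. \textbf{392} (2025), 5617--5638; arXiv:2307.11372.

\end{thebibliography}

\end{document}
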